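\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{The Quadratic Threshold for Distinct Distances in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked how few distinct distances $n$ points can determine if every $k$ of them determine at least $\ell$ distances. The least $\ell$ that forces $\Omega(n^2)$ distances is called the quadratic threshold. A simple argument of Erd\H{o}s and Gy\'arf\'as shows that it is at most $\binom{k}{2}-\lfloor k/2\rfloor+2$ in every dimension. Das showed that on a line it is only about $k^2/4$, and Tao showed that in the plane the simple bound is attained when $k=4$.

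This paper determines the threshold for every $k\geq 4$ in every dimension $d\geq 3$: it is exactly $\binom{k}{2}-\lfloor k/2\rfloor+2$. To prove this, we find $n$ points in $\RR^3$ with $O(n^2/(\log n)^{\gamma})$ distances such that every $k$ of them determine at least $\binom{k}{2}-\lfloor k/2\rfloor+1$ distances. Here $\gamma=2/3$ when $k$ is even, and $\gamma=2/(k-1)$ when $k$ is odd.

The planar case of the problem is not settled here.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $Y$ be a finite subset of $\RR^d$. We measure how often distances repeat in $Y$ by
\[
\delta(Y)=\binom{|Y|}{2}-\bigl|\{|x-y| : x,y\in Y,\ x\neq y\}\bigr|.
\]
For example, an isosceles triangle that is not equilateral has $\delta=1$. By a \emph{parallelogram} we mean a set of four distinct points $a,b,c,d$, possibly collinear, with $a+c=b+d$. Every parallelogram has $\delta\geq 2$.

Erd\H{o}s~\cite{Erdos86} asked to what extent a local restriction on repeated distances forces a large set to have many distances. He posed the problem in the plane; see Sheffer~\cite{Sheffer} for a survey. We study it in $\RR^d$.

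\begin{definition}
Let $\phi_d(n,k,\ell)$ be the least number of distinct distances in an $n$-point subset of $\RR^d$ in which every $k$ points determine at least $\ell$ distinct distances. The \emph{quadratic threshold} $q_d(k)$ is the least $\ell$ such that $\phi_d(n,k,\ell)=\Omega(n^2)$ as $n\rightarrow\infty$.
\end{definition}

Erd\H{o}s and Gy\'arf\'as~\cite{ErdosGyarfas} studied the same question for arbitrary edge colourings of complete graphs, and showed that the threshold there is $\binom{k}{2}-\lfloor k/2\rfloor+2$. Colouring each pair of points by its length, the easy half of their result gives the following.

\begin{theorem}\emph{\cite{ErdosGyarfas}}
\label{thm:easy}
For all $d\geq 1$ and $k\geq 4$, we have $q_d(k)\leq\binom{k}{2}-\lfloor k/2\rfloor+2$.
\end{theorem}
\begin{proof}
If a distance occurs $\lfloor k/2\rfloor$ times in a set of at least $k$ points, then these pairs lie in a $k$-point subset $Y$ with $\delta(Y)\geq\lfloor k/2\rfloor-1$. Such a subset has at most $\binom{k}{2}-\lfloor k/2\rfloor+1$ distances. So when $\ell=\binom{k}{2}-\lfloor k/2\rfloor+2$ every distance occurs fewer than $\lfloor k/2\rfloor$ times, and there are $\Omega(n^2)$ distances.
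\end{proof}

The other half of their result colours each edge at random. This does not transfer to distances, which cannot be chosen independently of each other. Indeed, geometry can lower the threshold a long way: Das~\cite{Das} proved that $q_1(k)=k^2/4+1$ for even $k$, and determined $q_1(k)$ to within $3$ for odd $k$. In the plane, Erd\H{o}s asked repeatedly whether a set in which every four points have five distances must have $\Omega(n^2)$ distances. Tao~\cite{Tao}, building on Dumitrescu~\cite{Dumitrescu}, showed that it need not, so that $q_2(4)=6$. Lower bounds on $\phi_2$ for various parameters are due to Fox, Pach and Suk~\cite{FoxPachSuk} and to Pohoata and Sheffer~\cite{PohoataSheffer}. For general $k$, the best published bounds that we know of in any dimension $d\geq 2$ come from collinear sets and from Theorem~\ref{thm:easy}:
\[
(\tfrac14+o(1))k^2\leq q_d(k)\leq \binom{k}{2}-\lfloor k/2\rfloor+2.
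\]
So it is natural to ask whether distances in a fixed dimension can be as flexible as arbitrary colourings, for all $k$ at once.

We show that three dimensions are enough. Theorems~\ref{thm:even} and~\ref{thm:odd} below state that
\[
\phi_3\Bigl(n,k,\tbinom{k}{2}-\lfloor k/2\rfloor+1\Bigr)=
\begin{cases}
O\bigl(n^2/(\log n)^{2/3}\bigr)&\text{if $k\geq 4$ is even,}\\
O\bigl(n^2/(\log n)^{2/(k-1)}\bigr)&\text{if $k\geq 5$ is odd.}
\end{cases}
\]
Since $\RR^3$ embeds in $\RR^d$ when $d\geq 3$, these bounds and Theorem~\ref{thm:easy} give our main result.

\begin{theorem}
\label{thm:main}
For all $d\geq 3$ and $k\geq 4$, we have $q_d(k)=\binom{k}{2}-\lfloor k/2\rfloor+2$.
\end{theorem}

The following terms are used throughout.

\begin{definition}
A set $Y$ of $v\geq 2$ points is \emph{light} if $2\delta(Y)\leq v-2$, \emph{tight} if $2\delta(Y)=v-1$, and \emph{heavy} if $2\delta(Y)\geq v$.
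\end{definition}

A $k$-point set is light exactly when it has at least $\binom{k}{2}-\lfloor k/2\rfloor+1$ distances. The grid $[N]^3=\{1,\ldots,N\}^3$ has at most $3N^2$ distances. So we must find a subset of this grid, of size much larger than $N$, in which all $k$-point subsets are light.

As in the planar work of Dumitrescu~\cite{Dumitrescu}, we take a random subset of the grid and delete points. A single round of deletion yields only about $N$ points, because parallelograms and tight sets are too common. We therefore split off the degenerate configurations that dominate the count and handle them separately; Blackburn~\cite{Blackburn} makes a split of this kind for separable codes. Most of the work goes into showing that, once parallelograms are set aside, \emph{every} minimal heavy configuration is rare by a power of $N$. The common configurations then form a linear hypergraph, and a theorem on independent sets gains a power of $\log N$. Uncrowded hypergraphs were applied to distance problems in the grid by Lefmann and Thiele~\cite{LefmannThiele}.

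We stress that this method does not determine $q_2(k)$. A random set of $N$ points in $[N]^2$ contains about $N^2$ parallelograms, which is far too many to remove in this way.

Section~\ref{sec:lattice} collects the lattice point estimates that we need, and Section~\ref{sec:knots} counts minimal heavy sets. Section~\ref{sec:even} proves the bound for even $k$. Section~\ref{sec:odd} adds a sharp count of minimal tight sets, and deals with odd~$k$.

\section{Bounds on lattice points}
\label{sec:lattice}

From now on $N\rightarrow\infty$, while $k$ and the sizes of all configurations are fixed; implied constants may depend on these fixed quantities. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm. Let $r(m)$ be the number of $u\in\ZZ^3$ with $|u|^2=m$. The \emph{height} $\hgt(\nu)$ of a non-zero $\nu\in\ZZ^3$ is the maximum norm of a primitive integer vector parallel to $\nu$. The vectors of height $h$ lie on $O(h^2)$ lines through the origin.

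\begin{lemma}
\label{lem:basic}
\begin{enumerate}
\item[(a)] If $m=O(N^2)$ then $r(m)\leq N^{1+o(1)}$.
\item[(b)] Two spheres with distinct centres in $\ZZ^3$ at distance $O(N)$, and with radii $O(N)$, have at most $N^{o(1)}$ integer points in common.
\item[(c)] If $\nu\in\ZZ^3$ is non-zero and $\|\nu\|=O(N)$, then a plane orthogonal to $\nu$ contains $O(N^2/\hgt(\nu))$ integer points of any cube of side $O(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For positive integers $\Delta$ and $M$, the equation $X^2+\Delta Y^2=M$ has at most $6\tau(M)=M^{o(1)}$ integer solutions, where $\tau$ is the divisor function. (An imaginary quadratic field has at most six units and at most $\tau(M)$ ideals of norm $M$.) Part~(a) follows by fixing one coordinate.

For (b), we may take the centres to be $0$ and $z$, with $z_3\neq 0$. The common points $x$ all have the same values of $|x|^2$ and $x\cdot z$. So $x$ is determined by $y=x\times z$, and $|y|^2$ is fixed. Put $A=z_1^2+z_3^2$. Eliminating $y_3$ by means of $y\cdot z=0$ gives
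\[
(Ay_1+z_1z_2y_2)^2+z_3^2|z|^2y_2^2=Az_3^2|y|^2.
\]
The right side is a fixed integer of size $N^{O(1)}$, so there are $N^{o(1)}$ solutions.

For (c), we may take $\nu$ to be primitive with $|\nu_1|=\hgt(\nu)=h$. An integer point $w$ of the plane is determined by $(w_2,w_3)$, and $\nu_2w_2+\nu_3w_3$ is fixed modulo $h$. As $\gcd(\nu_2,\nu_3,h)=1$, this congruence has $h$ solutions modulo $h$. Hence there are $O(h(N/h)^2)$ points.
\end{proof}

We quote two results from number theory. The first goes back to Venkov and Pall; the form below is a special case of~\cite[Proposition~3.4]{ELMV}.

\begin{theorem}
\label{thm:gram}
Let $A$, $B$ and $C$ be integers with $A>0$ and $AC>B^2$. Let $f^2$ be the largest square dividing $\gcd(A,2B,C)$. For every $\epsilon>0$, the number of pairs $u_1,u_2\in\ZZ^3$ with $|u_1|^2=A$, $u_1\cdot u_2=B$ and $|u_2|^2=C$ is $O_\epsilon(f\max(A,C)^{\epsilon})$.
\end{theorem}

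The second is due to Barban~\cite{Barban}; see also Wolke~\cite{Wolke}. Let $h(-D)$ be the number of classes of primitive positive definite binary quadratic forms of discriminant $-D$.

\begin{theorem}
\label{thm:barban}
For each positive integer $s$, we have $\sum_{D\leq X}h(-D)^s=O_s(X^{1+s/2})$.
\end{theorem}

For $u\in\ZZ^3$, define $\rho(u)=1+r(|u|^2)/N$.

\begin{lemma}
\label{lem:moments}
For each integer $s\geq 0$, we have $\sum_{\|u\|\leq 2N}\rho(u)^s=O_s(N^3)$.
\end{lemma}
\begin{proof}
By Gauss's formula~\cite[Chapter~4]{Grosswald}, a positive integer $m$ has at most $12h(-4m)$ primitive representations as a sum of three squares. So $r(m)\leq 12\sum_{f^2\mid m}h(-4m/f^2)$. For an integer $t\geq 1$, Minkowski's inequality and Theorem~\ref{thm:barban} give
\[
\Bigl(\sum_{1\leq m\leq X}r(m)^t\Bigr)^{1/t}=O\Bigl(\sum_{f\geq 1}(X/f^2)^{1/t+1/2}\Bigr)=O(X^{1/t+1/2}).
\]
The sum in the lemma is $O\bigl(N^3+N^{-s}\sum_{m\leq 12N^2}r(m)^{s+1}\bigr)$, so we may take $t=s+1$.
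\end{proof}

We also need to count pairs of closed polygons with the same side lengths. Let $E_m$ be the number of tuples $(u_1,u_1',\ldots,u_m,u_m')$ of integer vectors of maximum norm at most $N$ such that $\sum_i u_i=\sum_i u_i'=0$ and $|u_i|=|u_i'|$ for all $i$.

\begin{lemma}
\label{lem:polygons}
For each $m\geq 3$, we have $E_m\leq N^{4m-11/2+o(1)}$.
\end{lemma}
\begin{proof}
Suppose first that $m=3$. Then $(u_1',u_2')$ has the same Gram matrix as $(u_1,u_2)$. There are $O(N^4)$ linearly dependent pairs $(u_1,u_2)$, and each contributes at most $N^{2+o(1)}$ by Lemma~\ref{lem:basic}(a). An independent pair contributes at most $fN^{o(1)}$ by Theorem~\ref{thm:gram}, for some $f\leq 2N$ such that $f^2$ divides $|u_1|^2$. For a given $f$ there are at most $(3N^2/f^2)N^{1+o(1)}$ such vectors $u_1$, and there are $O(N^3)$ vectors $u_2$. Summing over $f$ gives $E_3\leq N^{6+o(1)}$, which is enough.

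Now let $m\geq 4$. Let $\Omega$ be the set of pairs $(s,t)$ of integer vectors of maximum norm at most $2N$ with $s\cdot t=0$. Putting $\omega_i=(u_i-u_i',u_i+u_i')$ shows that $E_m$ is at most the number of solutions of $\omega_1+\cdots+\omega_m=0$ in $\Omega$.

For $\|s\|\leq 4N$, let $L(s)$ count the integer vectors $t$ with $\|t\|\leq 4N$ and $s\cdot t=0$. Then $L(0)=O(N^3)$, and $L(s)=O(N^2/\hgt(s))$ otherwise. There are $O(Nh)$ such vectors $s$ of height $h$, and so
\begin{equation}
\label{eqn:L}
\sum_{s\neq 0}L(s)=O(N^4),\qquad \sum_{s\neq 0}L(s)^2=O(N^5\log N).
\end{equation}
In particular $|\Omega|=O(N^4)$. The function $g(\theta)=\sum_{\omega\in\Omega}e^{2\pi i\,\omega\cdot\theta}$ on $[0,1]^6$ is real, as $\Omega=-\Omega$. Hence
\[
E_m\leq\int g^m\leq|\Omega|^{m-4}\int g^4.
\]
It remains to show that $\omega_1+\omega_2+\omega_3+\omega_4=0$ has at most $N^{21/2+o(1)}$ solutions $\omega_i=(s_i,t_i)\in\Omega$.

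Only $O(N^{7/2})$ elements of $\Omega$ have $s=0$ or $\hgt(s)\leq N^{1/2}$. So $O(N^{21/2})$ solutions consist entirely of such elements. For the others we may assume, by symmetry, that $\hgt(s_1)>N^{1/2}$. Choose $s_2,s_3,s_4$, which determine $s_1$, and then choose $t_1$ in $O(N^{3/2})$ ways. The sum $t_2+t_3+t_4$ is now fixed. Subtracting one choice of $(t_2,t_3,t_4)$ from all the choices, we see that their number is at most the number of triples with sum zero, with $\|t_i\|\leq 4N$ and with $s_i\cdot t_i=0$. Summed over $s_2,s_3,s_4$, this is at most
\[
\sum_{t_2+t_3+t_4=0}L(t_2)L(t_3)L(t_4).
\]
The term in which all $t_i$ vanish is $O(N^9)$. By~\eqref{eqn:L}, the terms in which exactly one vanishes total $O(N^8\log N)$. By the Cauchy--Schwarz inequality, the remaining terms total at most the product of the two sums in~\eqref{eqn:L}, which is $O(N^9\log N)$. Multiplying by $O(N^{3/2})$ proves the lemma.
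\end{proof}

\section{An upper bound on the number of minimal heavy sets}
\label{sec:knots}

\begin{definition}
A \emph{knot} is a heavy set that has no heavy proper subset and contains no parallelogram.
\end{definition}

Every heavy set contains a parallelogram or a knot. The grid contains $O(N^9)$ parallelograms, which is $O(N^{2v+1})$ with $v=4$. We will see that knots are rarer than this.

We record equalities between distances as follows. A \emph{pattern} $\Pi$ is a simple graph with coloured edges, in which every colour that is used appears on at least two edges. Its \emph{rank} $\rk\Pi$ is the number of edges minus the number of colours. So $\Pi$ has at most $2\rk\Pi$ edges, with equality exactly when every colour appears twice. For a set $U$ of vertices, the pattern $\Pi[U]$ is formed by taking the subgraph induced on $U$ and then discarding each edge whose colour now appears only once. We write $\Pi-p$ when $U$ consists of all vertices but $p$.

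A \emph{realisation} of $\Pi$ assigns a point $x_a\in[2N]^3$ to each vertex $a$, so that edges of the same colour have the same length. We say that $\Pi$ is \emph{sparse} if $2\rk\Pi[U]\leq|U|-1$ for every non-empty $U$.

\begin{lemma}
\label{lem:sparse}
A sparse pattern of rank $j$ on $v$ vertices has at most $N^{3v-2j+o(1)}$ realisations.
\end{lemma}
\begin{proof}
There are fewer than $v$ edges, so some vertex $p$ has degree at most~$1$. Choose a realisation of $\Pi-p$. If $p$ is isolated, then $\Pi-p$ has rank $j$ and there are $O(N^3)$ choices for $x_p$. Otherwise $\Pi-p$ has rank $j-1$. The edge at $p$ has the same colour as an edge that avoids $p$, so $x_p$ lies on a known sphere and there are at most $N^{1+o(1)}$ choices. The lemma follows by induction.
\end{proof}

\begin{theorem}
\label{thm:knots}
For each $v$, the grid $[N]^3$ contains at most $N^{2v+3/4+o(1)}$ knots with $v$ points.
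\end{theorem}
\begin{proof}
We may assume that $v\geq 3$. Put $j=\lceil v/2\rceil$. Given a knot $Y$, colour by length all pairs whose length is repeated. This gives a pattern of rank $\delta(Y)\geq j$. Deleting an edge, together with any edge that is left alone in its colour, lowers the rank by one. We thus obtain a pattern $\Pi$ of rank exactly $j$. No proper subset of $Y$ is heavy, so $\Pi-p$ is sparse for every vertex $p$.

There are $O(1)$ such patterns on a fixed vertex set $V$ of size $v$. We fix one, and bound the number $R$ of its realisations in $[N]^3$ that are injective and contain no parallelogram. There are four cases.

\medskip\noindent
\emph{Case 1: some vertex $p$ has degree at most $1$.} Applying Lemma~\ref{lem:sparse} to $\Pi-p$, and placing $p$ as in the proof of that lemma, gives $R\leq N^{3v-2j+o(1)}\leq N^{2v+o(1)}$.

\medskip\noindent
\emph{Case 2: all degrees are at least $2$, and $v$ is odd.} There are at most $2j=v+1$ edges, so some vertex $p$ has degree exactly $2$. Removing $p$ lowers the rank by at most $2$. Since $2\rk(\Pi-p)\leq v-2=2j-3$, it lowers the rank by exactly~$2$. So the two edges at $p$ do not form a whole colour class, and each has the same colour as an edge that avoids $p$. Once the other points are placed, $x_p$ lies on two known spheres with distinct centres. By Lemmas~\ref{lem:basic}(b) and~\ref{lem:sparse},
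\[
R\leq N^{3(v-1)-2(j-2)+o(1)}=N^{2v+o(1)}.
\]

In the remaining cases all degrees are at least $2$ and $v=2j$. As there are at most $v$ edges, the graph is a disjoint union of cycles and every colour appears exactly twice.

\medskip\noindent
\emph{Case 3: the two edges of some colour lie in the same cycle.} Removing these edges cuts the cycle into two paths. Name the edges $ab$ and $cd$, so that one path $P$ runs from $b$ to $c$ and the other runs from $d$ to $a$. At most one path is a single vertex, so we may assume that $a\neq d$. Put
\[
\nu(x)=x_b-x_c+x_d-x_a.
\]
For the realisations that we are counting, $\nu(x)\neq 0$. This follows from injectivity if $b=c$, and from the absence of parallelograms otherwise.

Let $\Pi'$ be $\Pi$ with the edges $ab$ and $cd$ deleted. Given one of our realisations $x$ and a vector $w\in[N]^3$, translate the points of $P$ by $w$. The result is a realisation $y$ of $\Pi'$ with $\nu(y)=\nu(x)$. Moreover $|y_b-y_a-w|=|y_c-y_d-w|$, so that
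\[
2w\cdot\nu(y)=|y_b-y_a|^2-|y_c-y_d|^2.
\]
By Lemma~\ref{lem:basic}(c), each $y$ arises from $O(N^2/\hgt(\nu(y)))$ pairs $(x,w)$. Therefore
\begin{equation}
\label{eqn:translate}
R=O\Bigl(N^{-1}\sum_y\frac{1}{\hgt(\nu(y))}\Bigr),
\end{equation}
where $y$ runs over the realisations of $\Pi'$ with $\nu(y)\neq 0$.

The vertex $a$ has degree $1$ in $\Pi'$. Fix the restriction of $y$ to $V\setminus\{a\}$, which is a realisation of the sparse pattern $\Pi-a$ of rank $j-2$. Then $y_a$ lies on a known sphere, and $\nu(y)$ is a known vector minus $y_a$. The choices of $y_a$ for which the height exceeds $N^{1/3}$ contribute at most $N^{2/3+o(1)}$ to the sum in~\eqref{eqn:translate}. A line meets a sphere at most twice, so $O(h^2)$ choices have height $h$. Thus the heights up to $N^{1/3}$ contribute $O(N^{2/3})$. By Lemma~\ref{lem:sparse},
\[
R\leq N^{-1+2/3+3(v-1)-2(j-2)+o(1)}=N^{2v+2/3+o(1)}.
\]

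\medskip\noindent
\emph{Case 4: the two edges of every colour lie in different cycles.} Form a multigraph $\Gamma$ whose vertices are the cycles, with an edge for each colour. It is connected, since otherwise a component would give a proper subset $U$ with $2\rk\Pi[U]=|U|$. Choose a cycle $C$ whose removal leaves $\Gamma$ connected. Let $m$ be its length, and let $W$ be the set of vertices outside $C$. Each edge of $C$ has a \emph{partner} of the same colour inside $W$.

For a list $\lambda$ of $m$ lengths, let $F(\lambda)$ count the placements of $C$ in $[N]^3$ whose edges have these lengths. Let $G(\lambda)$ count the injective placements of $W$ in $[N]^3$ that realise $\Pi[W]$ and give the partners these lengths. Then
\begin{equation}
\label{eqn:cauchy}
R\leq\sum_\lambda F(\lambda)G(\lambda)\leq\Bigl(\sum_\lambda F(\lambda)^2\Bigr)^{1/2}\Bigl(\sum_\lambda G(\lambda)^2\Bigr)^{1/2}.
\end{equation}
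By Lemma~\ref{lem:polygons}, $\sum F(\lambda)^2\leq N^6E_m\leq N^{4m+1/2+o(1)}$.

To bound the other sum, take two disjoint copies of the cycles in $W$. Give each partner the same colour as its copy, and give the colours of $\Pi[W]$ separate names in the two copies. This defines a pattern $\Pi^*$ on $v^*=2(v-m)$ vertices, and $\sum G(\lambda)^2$ counts realisations of $\Pi^*$ that are injective on each copy. Again every colour appears twice, in different cycles. By the choice of $C$, the multigraph of cycles of $\Pi^*$ is connected.

For any set $U$ of vertices, $2\rk\Pi^*[U]$ is the number of edges of $\Pi^*[U]$, and so is at most $|U|$. Equality requires every vertex of $U$ to keep both its edges. Then $U$ is a union of cycles that is closed under sharing a colour, so $U$ is empty or is the whole vertex set. Hence $\Pi^*-p$ is sparse, of rank $v^*/2-2$, for any vertex $p$. Once the other points are placed, $x_p$ lies on two known spheres with distinct centres. So
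\[
\sum_\lambda G(\lambda)^2\leq N^{3(v^*-1)-(v^*-4)+o(1)}=N^{4(v-m)+1+o(1)}.
\]
Now~\eqref{eqn:cauchy} gives $R\leq N^{2v+3/4+o(1)}$, which completes the proof.
\end{proof}

\section{A construction when $k$ is even}
\label{sec:even}

A hypergraph is \emph{linear} if any two edges share at most one vertex. We use the following special case of a theorem of Lee and Lefmann~\cite{LeeLefmann}, which extends results of Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS} and of Duke, Lefmann and R\"odl~\cite{DLR}.

\begin{theorem}
\label{thm:linear}
For each $K\geq 3$ there is a constant $c_K>0$ with the following property. Let $D\geq 3$, and let $\cH$ be a linear hypergraph on $M$ vertices whose edges have sizes between $3$ and $K$. Suppose that for each $i$ there are at most $MD^{i-1}/i$ edges of size $i$. Then $\cH$ has an independent set of size at least $c_K(M/D)(\log D)^{1/(K-1)}$.
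\end{theorem}

\begin{theorem}
\label{thm:even}
Let $k\geq 4$ be even. Then
\[
\phi_3\Bigl(n,k,\tbinom{k}{2}-\tfrac{k}{2}+1\Bigr)=O\bigl(n^2/(\log n)^{2/3}\bigr).
\]
\end{theorem}
\begin{proof}
Put $T=N^{1/(10k)}$ and $\pi=T/N^2$. Form $S\subseteq[N]^3$ by keeping each point independently with probability $\pi$. Then $|S|\geq\frac34TN$ with probability $1-o(1)$. By Theorem~\ref{thm:knots}, the expected number of knots in $S$ with at most $2k$ points is at most
\begin{equation}
\label{eqn:knots}
\sum_{v\leq 2k}\pi^vN^{2v+3/4+o(1)}\leq T^{2k}N^{3/4+o(1)}=o(N).
\end{equation}

Say that a parallelogram $Q$ \emph{crosses} a set $A$ if $|Q\cap A|$ is $2$ or $3$. Three points of a parallelogram leave at most three choices for the fourth. So a set $A$ of bounded size meets $O(N^3)$ parallelograms of the grid in exactly two points, and $O(1)$ in exactly three. Consider any family of $O(N^{2i+1})$ subsets of the grid, each with $i\leq k$ points. The expected number of its members that lie in $S$ is $O(T^iN)$. The expected number of pairs $(Q,A)$ in $S$, where $A$ is a member and $Q$ crosses $A$, is
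\begin{equation}
\label{eqn:cross}
O\bigl(T^iN(N^3\pi^2+\pi)\bigr)=O(T^{i+2})=o(N).
\end{equation}
We apply this to the family of parallelograms, with $i=4$.

By Markov's inequality, we can fix a set $S$ of at least $\frac34TN$ points that contains $O(T^4N)$ parallelograms, and at most $N$ of the knots and crossing pairs counted in~\eqref{eqn:knots} and~\eqref{eqn:cross}. Delete a point from each of these knots and pairs. When $N$ is large, the remaining set $S'$ has at least $TN/2$ points.

Let $\cH$ be the hypergraph on $S'$ whose edges are the parallelograms. It is linear, because no two of them cross. Theorem~\ref{thm:linear} applies with $K=4$ and with $D$ a large constant multiple of $T$. It provides an independent set $I$ with
\[
|I|=\Omega\bigl(N(\log N)^{1/3}\bigr).
\]
The set $I$ contains no parallelogram, and no knot with at most $k$ points. So no $k$-point subset of $I$ is heavy. A tight set has odd size, and hence all $k$-point subsets of $I$ are light.

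Given a large $n$, we can choose $N=O(n/(\log n)^{1/3})$ so that $|I|\geq n$. Any $n$ points of $I$ determine at most $3N^2$ distances, and the theorem follows.
\end{proof}

\section{A construction when $k$ is odd}
\label{sec:odd}

When $k$ is odd we must also avoid tight sets.

\begin{definition}
A \emph{core} is a tight set in which every proper subset with at least two points is light.
\end{definition}

By passing to a minimal subset that is not light, we see that every set that is not light contains a parallelogram, a knot or a core.

\begin{theorem}
\label{thm:odd}
Let $k\geq 5$ be odd. Then
\[
\phi_3\Bigl(n,k,\tbinom{k}{2}-\tfrac{k-1}{2}+1\Bigr)=O\bigl(n^2/(\log n)^{2/(k-1)}\bigr).
\]
\end{theorem}

We will add the cores to the hypergraph used in Theorem~\ref{thm:even}. Two new difficulties arise. First, Theorem~\ref{thm:linear} gains only a small power of $\log N$, so the factor $N^{o(1)}$ in Lemma~\ref{lem:sparse} is too large a loss. We remove it by an induction that carries a power of the weight $\rho$ along with it. Secondly, the hypergraph must still be linear. This will hold because two cores that overlap in two points have a heavy union, and heavy sets are already under control.

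\begin{lemma}
\label{lem:weighted}
Let $\Pi$ be a pattern of rank $j$ on $v\geq 2$ vertices, such that $2\rk\Pi[U]\leq|U|-2$ whenever $|U|\geq 2$. For all distinct vertices $a,b$ and all integers $s\geq 0$,
\[
\sum_x\rho(x_a-x_b)^s=O_s(N^{3v-2j}),
\]
where $x$ runs over the realisations of $\Pi$.
\end{lemma}
\begin{proof}
We use induction on $v$, for all $s$ at once. Suppose that one of $a$ and $b$ is isolated, say $a$; this includes the case $v=2$. By Lemma~\ref{lem:moments}, the sum over $x_a$ is $O(N^3)$. The pattern $\Pi-a$ has $O(N^{3(v-1)-2j})$ realisations, trivially if $v=2$ and by induction otherwise. So the lemma holds in this case.

Now suppose that neither $a$ nor $b$ is isolated. There are at most $v-2$ edges, so $\sum_p(2-\deg p)\geq 4$. The vertices $a$ and $b$ contribute at most $2$ to this sum. Hence some other vertex $p$ has degree at most $1$. If $p$ is isolated, there are $O(N^3)$ choices for $x_p$ and we apply the inductive hypothesis to $\Pi-p$. Otherwise the edge at $p$ has the same colour as an edge $cd$ that avoids $p$, and there are at most $N\rho(x_c-x_d)$ choices for $x_p$. Our sum is then at most
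\[
N\sum_{x'}\rho(x'_a-x'_b)^s\rho(x'_c-x'_d)\leq N\sum_{x'}\bigl(\rho(x'_a-x'_b)^{s+1}+\rho(x'_c-x'_d)^{s+1}\bigr),
\]
where $x'$ runs over the realisations of $\Pi-p$. This pattern has rank $j-1$, so by induction the right side is $O(N^{1+3(v-1)-2(j-1)})=O(N^{3v-2j})$.
\end{proof}

\begin{lemma}
\label{lem:cores}
For each $v$, the grid $[N]^3$ contains $O(N^{2v+1})$ cores with $v$ points.
\end{lemma}
\begin{proof}
Given a core, colour by length all pairs whose length is repeated. This gives one of $O(1)$ patterns $\Pi$, of rank $j=(v-1)/2$, with $\rk\Pi[U]=\delta(U)$ for every $U$. For each vertex $p$, the pattern $\Pi-p$ satisfies the hypothesis of Lemma~\ref{lem:weighted}. In particular it has rank less than $j$, so no vertex is isolated. There are fewer than $v$ edges, so some vertex $p$ has degree $1$. Let $cd$ be another edge with the same colour as the edge at $p$. Each realisation $x'$ of $\Pi-p$ extends in at most $N\rho(x'_c-x'_d)$ ways. By Lemma~\ref{lem:weighted} with $s=1$, the pattern $\Pi$ has $O(N^{1+3(v-1)-2(j-1)})=O(N^{2v+1})$ realisations.
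\end{proof}

\begin{lemma}
\label{lem:union}
If two distinct cores $A$ and $A'$ share at least two points, then $A\cup A'$ is heavy.
\end{lemma}
\begin{proof}
For a set $E$ of pairs of points, let $\mu(E)$ be the number of distinct lengths in $E$. The quantity $|E|-\mu(E)$ does not decrease when a pair is added to $E$. Also $\mu(E\cup E')+\mu(E\cap E')\leq\mu(E)+\mu(E')$. Taking $E$ and $E'$ to be the sets of pairs inside $A$ and inside $A'$, we obtain
\[
\delta(A\cup A')\geq\delta(A)+\delta(A')-\delta(A\cap A').
\]
The set $A\cap A'$ is a proper subset of at least one of the cores, and so is light. Therefore
\[
2\delta(A\cup A')\geq(|A|-1)+(|A'|-1)-(|A\cap A'|-2)=|A\cup A'|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Choose $T$, $\pi$ and the random set $S$ as in the proof of Theorem~\ref{thm:even}. Call a subset of the grid \emph{critical} if it is a parallelogram, or a core with at most $k$ points. Critical sets have between $3$ and $k$ points. By Lemma~\ref{lem:cores}, the number with $i$ points is $O(N^{2i+1})$, and so~\eqref{eqn:cross} applies to them.

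By~\eqref{eqn:knots}, \eqref{eqn:cross} and Markov's inequality, we can fix $S$ and delete at most $N$ of its points to obtain a set $S'$ with the following properties:
\begin{enumerate}
\item[(i)] $|S'|\geq TN/2$;
\item[(ii)] for each $i$, the set $S'$ contains $O(T^iN)$ critical sets with $i$ points;
\item[(iii)] $S'$ contains no knot with at most $2k$ points;
\item[(iv)] no parallelogram in $S'$ crosses a critical set in $S'$.
\end{enumerate}
Let $\cH$ be the hypergraph on $S'$ whose edges are the critical sets. We claim that $\cH$ is linear.

A parallelogram is heavy, so it is not contained in a core. Together with~(iv), this shows that a parallelogram in $S'$ shares at most one point with any other edge of $\cH$. Now suppose that two distinct cores $A$ and $A'$ of $\cH$ share at least two points. By Lemma~\ref{lem:union}, $A\cup A'$ is a heavy set with at most $2k$ points. By~(iii), it contains a parallelogram. This parallelogram has at least two points in one of $A$ and $A'$, which we have just ruled out. The claim follows.

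By (i) and (ii), Theorem~\ref{thm:linear} applies with $K=k$ and with $D$ a large constant multiple of $T$. It provides an independent set $I$ with
\[
|I|=\Omega\bigl(N(\log N)^{1/(k-1)}\bigr).
\]
No subset of $I$ with at most $k$ points is a parallelogram, a knot or a core. Hence every $k$-point subset of $I$ is light. Given a large $n$, we can choose $N=O(n/(\log n)^{1/(k-1)})$ so that $|I|\geq n$. Any $n$ points of $I$ determine at most $3N^2$ distances. This proves Theorem~\ref{thm:odd}, and with it Theorem~\ref{thm:main}.
\end{proof}

\end{document}
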